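\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bp{\mathbb P}
\newcommand\bk{\Bbbk}
\newcommand\sce{\mathscr E}
\newcommand\sch{\mathscr H}
\newcommand\sco{\mathscr O}
\newcommand\tr{^{\top}}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\codim{codim}

\title[Interpolation in minimal degree]{A Short Proof of Interpolation
for Varieties of Minimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

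\begin{abstract}
Landesman showed that smooth varieties of minimal degree can be made to
contain the expected number of points and to meet a further linear space.
We give a short proof, valid in every characteristic, in which a symmetry
coming from the Gale transform replaces all degenerations.
\end{abstract}

\maketitle

\section{Introduction}

A count of parameters predicts how many points can be prescribed on a
member of a family of projective varieties, and the interpolation problem
is to decide whether the prediction is right. For instance, twisted cubics
depend on $12$ parameters and each point imposes $2$ conditions, and six
general points of $\bp^3$ do lie on a twisted cubic.

We consider varieties of {\bf minimal degree}, meaning irreducible
nondegenerate $X\subset\bp^n$ with $\deg X=\codim X+1$. By the theorem of
del Pezzo and Bertini \cite[Theorem 1]{EH}, the smooth ones are $\bp^n$,
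the smooth quadric hypersurfaces, the Veronese surface in $\bp^5$, and the
smooth rational normal scrolls.

To state the problem precisely, let $X\subset\bp^n$ have dimension $k<n$
and lie on only one irreducible component $\sch_X$ of the Hilbert scheme.
Write
\[
  \dim\sch_X=q(n-k)+r,\qquad 0\le r<n-k.
\]
Then $X$ {\bf satisfies interpolation} if, given any $q$ points and any
linear space $\Lambda$ of dimension $n-k-r$, some member of $\sch_X$
contains the points and meets $\Lambda$. When $r=0$ the condition on
$\Lambda$ is automatic, and when $X=\bp^n$ there is nothing to check. Our
purpose is to give a simpler proof of the main theorem of \cite{Lan}.

\begin{theorem}[Landesman]\label{thm:main}
Over an algebraically closed field of any characteristic, every smooth
variety of minimal degree satisfies interpolation.
\end{theorem}

The substantial case is that of scrolls. Fix their dimension $k$, and allow
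cones. Among all configurations of $d+e+2k$ points in $\bp^{d+k-1}$, let
$c(d,e)$ be the codimension of those lying on a scroll of degree $d$. A few
lines of matrix algebra show that
\[
  c(d,e)=c(e,d).
\]
Interpolation comes down to bounds on $c(d,1)$, $c(d,2)$ and $c(d,3)$. By
symmetry these are questions about scrolls of degree $1$, $2$ and $3$, and
raising $d$ now just means adding a point. This leaves two base cases, each
a short tangent space computation. No reducible scrolls, Fano schemes or
Schubert calculus are needed.

We also deduce strong interpolation in every characteristic
(Corollary~\ref{cor:strong}). In \cite{Lan} this is proved in
characteristic $0$ and left open in positive characteristic.

\begin{remark}\label{rem:history}
The proof in \cite{Lan} breaks a scroll into a linear space and a scroll of
lower degree, and runs three inductive steps from two base cases. Coskun
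\cite{Cos} had earlier treated surface scrolls by degeneration. Scrolls
through $d+2k+1$ points were constructed by Cavaliere, Rossi and Valla
\cite[Theorem 3.2]{CRV} and by Eisenbud and Popescu \cite[Theorem 4.5]{EP}.
Ran \cite{Ran} studies the different problem of prescribing rulings.

The work closest to our method is \cite{EP}. The fact that the Gale
transform takes points on a scroll to points on another scroll comes from
\cite[Section 3]{EP}, and Proposition~\ref{prop:symmetry} is a matrix
version of it. In our notation, \cite[Theorem 4.5]{EP} uses the Gale
transform to obtain $c(d,1)=0$, and the example there of nine points in
$\bp^4$ gives $c(3,2)=0$ for $k=2$. What we add is to treat the duality as
an equality of codimensions, and to apply it to quadric and cubic cones of
every dimension. This supplies both the linear space and the points beyond
$d+2k+1$.

Our argument for the Veronese surface is Coble's \cite[Theorem 19]{Cob};
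see also \cite{Dol}, \cite{LP} and \cite{Iwa}. Lemma~\ref{lem:tangent} is
the usual normal bundle criterion (as in \cite{ALY}) written in
coordinates. The idea of placing triples of points on lines in
Proposition~\ref{prop:segre} is taken from \cite{Lan}.
\end{remark}

\subsection{Notation and conventions}
The ground field $\bk$ is algebraically closed.
\begin{enumerate}
\item Scrolls have a fixed dimension $k\ge1$. A scroll of degree $d$ lies
in $\bp^n$ with $n=d+k-1$, so its codimension is $d-1$.
\item Points of projective space are represented by column vectors, and
$\bp\sce$ is the bundle of rank one quotients of $\sce$.
\item Since $\sch_X$ is proper, lying on a common member of $\sch_X$ is a
closed condition on tuples of points. We use this to pass from general
points to arbitrary ones.
\end{enumerate}

\section{Background on scrolls}

We need two standard facts. Lemma~\ref{lem:pencils} describes scrolls by
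pairs of matrices, and Proposition~\ref{prop:hilbert} gives the dimension
of $\sch_X$.

Let $\sce=\bigoplus_{j=1}^k\sco_{\bp^1}(a_j)$, with all $a_j\ge0$ and
$\sum a_j=d\ge1$. A basis of $H^0(\sce)$ defines a map
$\bp\sce\to\bp^{d+k-1}$, whose image is a {\bf scroll} of degree $d$. It is
irreducible, nondegenerate and of dimension $k$. If all $a_j\ge1$, which
requires $d\ge k$, the map is an embedding and we call the image a
{\bf smooth scroll}. Otherwise the image is a cone.

Let $U_d$ be the set of pairs $(A,B)$ of $d\times(d+k)$ matrices such that
$sB-tA$ has rank $d$ for every $[s:t]\in\bp^1$. It is open in an affine
space. For $(A,B)\in U_d$, put
\[
  X_{A,B}:=\{[p]\in\bp^{d+k-1} : (sB-tA)p=0
  \text{ for some } [s:t]\in\bp^1\}.
\]

\begin{lemma}\label{lem:pencils}
The scrolls of degree $d$ are exactly the varieties $X_{A,B}$ with
$(A,B)\in U_d$. If $d\ge k$, the pairs giving smooth scrolls form a dense
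open subset of $U_d$.
\end{lemma}

\begin{proof}
The transpose of $sB-tA$ gives an exact sequence of vector bundles
\[
  0\to\sco_{\bp^1}(-1)^{d}\to\sco_{\bp^1}^{d+k}\to\sce\to0.
\]
Thus $\sce$ is globally generated of rank $k$ and degree $d$, with
$H^0(\sce)=\bk^{d+k}$, and $X_{A,B}$ is the image of $\bp\sce$. Every
scroll arises this way, because the evaluation map
$H^0(\sco(a))\otimes\sco\to\sco(a)$ has kernel $\sco(-1)^a$ for $a\ge0$.
Finally, all $a_j\ge1$ exactly when $H^0(\sce^\vee)=\ker A\cap\ker B$ is
zero. This condition is open, and it can be met when $d\ge k$.
\end{proof}

\begin{proposition}\label{prop:hilbert}
Smooth scrolls and Veronese surfaces are smooth points of the Hilbert
scheme. The smooth scrolls of degree $d$ all lie on one component
$\sch_{d,k}$, of dimension $d(d+2k)-3$. The Veronese surfaces all lie on
one component, of dimension $27$.
\end{proposition}

\begin{proof}
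Let $X=X_{A,B}$ be a smooth scroll, with projection $\pi:X\to\bp^1$. The
graph of $\pi$ has codimension $d$ in $\bp^1\times\bp^n$, and is cut out by
the $d$ equations $(sB-tA)p=0$ of bidegree $(1,1)$. Since the graph lies in
$\bp^1\times X$, there is an exact sequence of normal bundles
\[
  0\to\pi^*T_{\bp^1}\to\bigl(\sco_X(1)\otimes\pi^*\sco(1)\bigr)^{\oplus d}
  \to N_{X/\bp^n}\to0.
\]
The first two terms have the cohomology of $\sco_{\bp^1}(2)$ and
$\sce(1)^{\oplus d}$. Hence $h^1(N_{X/\bp^n})=0$ and
$h^0(N_{X/\bp^n})=d(d+2k)-3$.

For a Veronese surface $X$, the Euler sequences show that $T_X$ and
$T_{\bp^5}|_X$ have no higher cohomology, and have $h^0$ equal to $8$ and
$35$. Hence $h^1(N_{X/\bp^5})=0$ and $h^0(N_{X/\bp^5})=27$.

In both cases the Hilbert scheme is smooth of dimension $h^0(N)$ at $[X]$.
The two families are parameterized by an open subset of $U_d$ and by
$\mathrm{GL}_6$. These are irreducible, so each family lies on one
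component.
\end{proof}

\section{Interpolation in minimal degree}

We first translate interpolation for scrolls into bounds on the numbers
$c(d,e)$. We then prove their symmetry, check the two base cases, and treat
the Veronese surface. The last subsection puts these together.

\subsection{Setting up the count}

For $d,m\ge1$, let $\Phi_{d,m}$ be the variety of tuples $(A,B,T,P)$, where
$(A,B)\in U_d$, $T=\diag(t_1,\dots,t_m)$, and $P=(p_1,\dots,p_m)$ is a
$(d+k)\times m$ matrix with
\begin{equation}\label{eq:incidence}
  BP=APT,\qquad\text{that is,}\qquad (B-t_iA)p_i=0\ \text{ for all } i.
\end{equation}
These equations define a vector bundle over $U_d\times\mathbb A^m$, so
$\Phi_{d,m}$ is smooth and irreducible. Let $Z_{d,m}$ be the closure of its
image in the affine space of all $(d+k)\times m$ matrices $P$. For
$d,e\ge1$, define
\[
  c(d,e):=\codim Z_{d,\,d+e+2k}.
\]
Note that appending a zero column maps $Z_{d,m}$ into $Z_{d,m+1}$. Note
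also that $c(1,e)=0$: when $d=1$, we can solve \eqref{eq:incidence} for
$t_i$ whenever $Ap_i\ne0$.

\begin{lemma}\label{lem:reduction}
Suppose $d\ge k$ and $c(d,e)=0$. Given any $d+e+2k$ points and any linear
space $\Lambda$ with $\dim\Lambda\ge c(d,e+1)$, some member of $\sch_{d,k}$
contains the points and meets $\Lambda$.
\end{lemma}

\begin{proof}
Let $m=d+e+2k$, represent the points by $p_1,\dots,p_m$, and let
$\widehat\Lambda$ be the vector space underlying $\Lambda$. Since
$c(d,e)=0$, the affine space $\{(p_1,\dots,p_m,v):v\in\widehat\Lambda\}$
meets $Z_{d,m+1}$ at $v=0$. Its dimension exceeds the codimension of
$Z_{d,m+1}$, so the intersection has positive dimension and contains a
point with $v\ne0$.

It remains to see that if $P\in Z_{d,m+1}$ has no zero column, then its
columns lie on a member of $\sch_{d,k}$. This is a closed condition on such
$P$, and by Lemma~\ref{lem:pencils} it holds on a dense subset.
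\end{proof}

\begin{lemma}\label{lem:add}
We have $c(d,e)\le c(d,e+1)\le c(d,e)+d-1$.
\end{lemma}

\begin{proof}
Deleting the last column is a surjection $Z_{d,m+1}\to Z_{d,m}$. If $P$ is
the image of $(A,B,T,P)\in\Phi_{d,m}$, the fiber over $P$ contains
$\ker(B-tA)$ for every $t\in\bk$. Being closed, it contains the affine cone
over $X_{A,B}$. So the general fiber has codimension between $0$ and $d-1$
in $\bk^{d+k}$.
\end{proof}

\subsection{Exchanging the degree and the number of points}

A {\bf Gale transform} of a matrix $P$ with $m$ columns and independent
rows is a matrix $P'$ whose rows form a basis of the orthogonal complement,
in $\bk^m$, of the row space of $P$.

\begin{proposition}\label{prop:symmetry}
For all $d,e\ge1$, we have $c(d,e)=c(e,d)$.
\end{proposition}

The idea is that \eqref{eq:incidence} forces $PT(P')\tr$ to have rank at
most $k$, a condition in which $P$ and $P'$ play the same role.

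\begin{proof}
Let $m=d+e+2k$, and take a general $(A,B,T,P)\in\Phi_{d,m}$. The $t_i$ are
distinct and no column of $P$ is zero. Also $P$ has rank $d+k$, because
$X_{A,B}$ is nondegenerate. Let $P'$ be a Gale transform of $P$. It has
$e+k$ rows, and we claim that $P'\in Z_{e,m}$.

We have $APT(P')\tr=BP(P')\tr=0$. Since $\dim\ker A=k$, the matrix
$PT(P')\tr$ has rank at most $k$, and so does its transpose $P'TP\tr$.
Hence there is an $e\times(e+k)$ matrix $A'$ of rank $e$ with
$A'P'TP\tr=0$. The rows of $A'P'T$ are thus orthogonal to the rows of $P$,
so they lie in the row space of $P'$. That is,
\[
  B'P'=A'P'T
\]
for some matrix $B'$.

To prove the claim we must check that $(A',B')\in U_e$. Suppose that
$u(sB'-tA')=0$ for a row vector $u$ and some $[s:t]\in\bp^1$, and set
$v=uA'P'$. Then $v(sT-tI)=0$. As the $t_i$ are distinct, $v$ has at most
one nonzero entry. But $Pv\tr=0$ and $P$ has no zero column, so $v=0$. The
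rows of $A'P'$ are independent, so $u=0$. This proves the claim.

The variety $Z_{d,m}$ is stable under $\mathrm{GL}_{d+k}$. So the row
spaces of its full rank members form a closed subvariety of codimension
$c(d,e)$ in the Grassmannian $G(d+k,m)$. By the claim, the isomorphism
$G(d+k,m)\cong G(e+k,m)$ given by orthogonal complement carries this
subvariety into the corresponding one for $Z_{e,m}$. Therefore
$c(e,d)\le c(d,e)$, and exchanging $d$ and $e$ gives equality.
\end{proof}

\subsection{Base cases: degree $2$ and degree $k$}

Both base cases use the following criterion.

\begin{lemma}\label{lem:tangent}
Let $m=d+e+2k$ and $(A,B,T,P)\in\Phi_{d,m}$. Suppose that the linear map
\begin{equation}\label{eq:tangent}
  (\dot A,\dot B)\longmapsto\bigl((\dot B-t_i\dot A)p_i\bigr)_{i}
  \in\bigoplus_{i=1}^m\bk^d/\langle Ap_i\rangle,
\end{equation}
defined on all pairs of $d\times(d+k)$ matrices, is surjective. Then
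$c(d,e)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:incidence}, the tangent space to $\Phi_{d,m}$ at this point is
defined by
\[
  (\dot B-t_i\dot A)p_i-\dot t_iAp_i+(B-t_iA)\dot p_i=0,
  \qquad 1\le i\le m.
\]
By hypothesis, we can solve for $\dot A$, $\dot B$ and the $\dot t_i$ for
any choice of the $\dot p_i$. So the projection to $P$ has surjective
differential at a point of the smooth variety $\Phi_{d,m}$, and is
therefore dominant.
\end{proof}

\begin{proposition}\label{prop:quadric}
We have $c(2,2k-1)=0$.
\end{proposition}

\begin{proof}
For $k=1$ this reads $c(2,1)=c(1,2)=0$, so assume $k\ge2$. Here $m=4k+1$.
Let $A$ and $B$ be the projections of $\bk^{k+2}$ onto its first and second
pairs of coordinates, so that $(A,B)\in U_2$. The vector
\[
  p=(1,\,y,\,t,\,ty,\,z_1,\dots,z_{k-2})\tr
\]
satisfies $Bp=tAp$. Identify $\bk^2/\langle Ap\rangle$ with $\bk$ by
$(a,b)\mapsto b-ya$. As $\dot A$ and $\dot B$ vary, $(\dot B-t\dot A)p$
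then runs over all linear combinations of the products of an entry of $p$
with one of $1,y,t,ty$. These products are the monomials
\[
  y^it^j\quad(0\le i,j\le2),\qquad
  z_l,\ yz_l,\ tz_l,\ tyz_l\quad(1\le l\le k-2).
\]
They are $9+4(k-2)=4k+1$ linearly independent functions of
$(y,t,z)\in\bk^k$. So there are $4k+1$ points of $\bk^k$ at which their
linear combinations take arbitrary values. For the corresponding $p_i$ and
$t_i$, the map \eqref{eq:tangent} is surjective.
\end{proof}

\begin{proposition}\label{prop:segre}
We have $c(k,3)=0$.
\end{proposition}

\begin{proof}
Here $m=3(k+1)$. Take the block matrices $A=(I\ \ 0)$ and $B=(0\ \ I)$, so
that $(A,B)\in U_k$. As columns of $P$ take the vectors $p=\binom{x}{tx}$,
where $t$ runs over three distinct scalars, and $x$ runs over the set $F$
consisting of the $k$ standard basis vectors of $\bk^k$ and their sum
(listed separately if $k=1$). These satisfy $Ap=x$ and $Bp=tAp$.

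For $\dot A=(0\ \ {-M_2})$ and $\dot B=(M_0\ \ M_1)$, we get
\[
  (\dot B-t\dot A)p=(M_0+tM_1+t^2M_2)x.
\]
The values of $M_0+tM_1+t^2M_2$ at our three scalars are three arbitrary
$k\times k$ matrices. So \eqref{eq:tangent} is surjective provided that
\[
  M\longmapsto(Mx)_{x\in F}\in\bigoplus_{x\in F}\bk^k/\langle x\rangle
\]
is surjective. The target has dimension $k^2-1$. A matrix in the kernel has
every $x\in F$ as an eigenvector, so it is scalar. Hence the map is onto.
\end{proof}

\subsection{The Veronese surface}

Here $\dim\sch_X=27=9\cdot3$, so interpolation amounts to the following
statement.

\begin{proposition}[Coble]\label{prop:veronese}
Nine general points of $\bp^5$ lie on a Veronese surface.
\end{proposition}

\begin{proof}
Let the points be the columns of a general $6\times9$ matrix $P$. The
columns $p'_i$ of a Gale transform $P'$ are nine general points of $\bp^2$.
They form a reduced divisor $\Gamma$ on a smooth cubic $E$, because
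smoothness is an open condition and a given smooth cubic is the only cubic
through nine general points on it.

Put $L=\omega_E(\Gamma)\otimes\sco_E(-1)$, a line bundle of degree $6$.
Trivialize $L$ at the points of $\Gamma$ so that the values $g_i$ of a
section $g$ satisfy $\res_{p'_i}(fg)=f(p'_i)g_i$ for all linear forms $f$.
By the residue theorem, $(g_1,\dots,g_9)$ is orthogonal to the rows of $P'$
for every $g\in H^0(L)$. The map $g\mapsto(g_1,\dots,g_9)$ is injective
since $\deg L<9$, and $h^0(L)=6$, so its image is the row space of $P$.
Thus a suitable basis of $H^0(L)$ defines a map $\varphi:E\to\bp^5$ taking
$\Gamma$ to the nine given points.

Doubling is surjective on $\Pic^0E$ in every characteristic, so
$L\cong M^{\otimes2}$ for some $M$ of degree $3$. Now $M$ embeds $E$ as a
plane cubic, which lies on no conic. So $\Sym^2H^0(M)\to H^0(L)$ is
injective, and is an isomorphism as both sides have dimension $6$. Hence
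$\varphi$ factors through a Veronese embedding $\bp^2\to\bp^5$.
\end{proof}

\subsection{Assembling the proof}

\begin{theorem}\label{thm:scrolls}
Every smooth scroll of degree $d\ge2$ satisfies interpolation.
\end{theorem}

\begin{proof}
We know that $c(1,d)=0$, that $c(2,2k-1)=0$, and that $c(3,k)=c(k,3)=0$.
Since $d\ge k$, Proposition~\ref{prop:symmetry} and Lemma~\ref{lem:add}
give
\begin{equation}\label{eq:bounds}
\begin{aligned}
  c(d,1)&=c(1,d)=0,\\
  c(d,2)&=c(2,d)\le\max(0,\,d-2k+1),\\
  c(d,3)&=c(3,d)\le2(d-k).
\end{aligned}
\end{equation}
Dividing $\dim\sch_{d,k}=d(d+2k)-3$ by $n-k=d-1$ shows what interpolation
requires:
\[
\begin{array}{c|c|c|c}
 & q & r & \dim\Lambda=d-1-r\\ \hline
 d\ge2k   & d+2k+1 & 2k-2   & d-2k+1\\
 k<d<2k   & d+2k+2 & 2k-1-d & 2(d-k)\\
 d=k      & d+2k+3 & 0      & d-1
\end{array}
\]
In row $e$ of the table, $q=d+e+2k$, and $c(d,e)=0$ by \eqref{eq:bounds}.
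Moreover $c(d,e+1)\le\dim\Lambda$, by \eqref{eq:bounds} in the first two
rows and by Lemma~\ref{lem:add} in the third. Now apply
Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We go through the classification. There is nothing to prove for $\bp^n$.
If $X$ is a quadric hypersurface, then $\sch_X$ is the projective space of
quadrics, on which each point imposes one linear condition. So any
$\dim\sch_X$ points lie on a member. The Veronese surface is covered by
Proposition~\ref{prop:veronese}, and smooth scrolls by
Theorem~\ref{thm:scrolls}.
\end{proof}

We end with a consequence of the theorem. Meeting a linear space of
dimension $n-k-\lambda$ is expected to impose $\lambda$ conditions. One
says that $X$ satisfies {\bf strong interpolation} if, for all linear
spaces $\Lambda_1,\dots,\Lambda_m$ of dimensions $n-k-\lambda_i$ with
$0\le\lambda_i\le n-k$ and $\sum\lambda_i\le\dim\sch_X$, some member of
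$\sch_X$ meets every $\Lambda_i$.

We use the following result \cite[Theorem A]{CCLMZ}, which holds in every
characteristic. Let $W\subset(\bp^n)^m$ be closed and irreducible, and let
$b_1,\dots,b_m\ge0$ be integers with sum $\dim W$. Suppose that for every
$J\subset\{1,\dots,m\}$, the projection of $W$ to the factors in $J$ has
dimension at least $\sum_{i\in J}b_i$. Then $W$ has positive intersection
number with a product of linear spaces of codimensions $b_1,\dots,b_m$.

\begin{corollary}\label{cor:strong}
In every characteristic, a smooth variety $X$ of minimal degree satisfies
strong interpolation.
\end{corollary}

\begin{proof}
Assume $X\ne\bp^n$ and let $D=\dim\sch_X$. Let $W_j\subset(\bp^n)^j$ be the
closed set of tuples lying on a member of $\sch_X$. It is the image of the
$j$th fiber power of the universal family. That fiber power is flat over
$\sch_X$ with irreducible general fiber, so it is irreducible of dimension
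$D+jk$.

By Theorem~\ref{thm:main}, $W_j=(\bp^n)^j$ for $j\le q$. Also each fiber of
$W_{q+1}\to W_q$ meets every $(n-k-r)$-plane, so it has dimension at least
$k+r$. For every $j$, the fibers of $W_{j+1}\to W_j$ have dimension at
least $k$. It follows that
\[
  \dim W_j=\min(jn,\,D+jk)\quad\text{for all } j.
\]

After adding more linear spaces, we may assume $\sum\lambda_i=D$. The
codimensions $b_i=k+\lambda_i$ of the $\Lambda_i$ then sum to
$D+mk=\dim W_m$, and any $j$ of them sum to at most $\min(jn,D+jk)$. The
projection of $W_m$ to any $j$ factors is $W_j$. So $W_m$ meets
$\Lambda_1\times\dots\times\Lambda_m$, by the result just quoted.
\end{proof}

\end{document}
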